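\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Ghat{\widehat G}
\def\Hhat{\widehat H}
\def\pr{{\rm pr}}
\def\Op{{\rm Op}}
\def\UPhi{\mathcal U_\Phi}

\begin{document}

\title[A short proof of the invariance of the semi-classical calculus]{A short proof of the geometric invariance\\ of the semi-classical calculus on graded Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermanian Kammerer, Fischer and Flynn showed that a filtration preserving change of variables acts on the semi-classical symbols of a graded Lie group through its Pansu derivative, up to an error $O(\eps)$ in operator norm. We give a short and self-contained proof. The Pansu difference quotient is the value at time one of the solution of an ordinary differential equation which is smooth at $\eps=0$. This settles the case of compactly supported convolution kernels, and the general case follows by scaling.
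\end{abstract}

\subjclass[2010]{43A80, 47G30, 58J40}
\keywords{Graded Lie groups, semi-classical analysis, Pansu derivative.}

\maketitle
\tableofcontents

\section{Introduction}

Semi-classical analysis passes from $\R^n$ to manifolds because the leading symbol of an operator obeys a simple rule under changes of variables~\cite{Zw}. A graded Lie group has a semi-classical calculus of its own, whose symbols are operator valued and indexed by the unitary dual~\cite{FR,FF}. The corresponding rule was found by Fermanian Kammerer, Fischer and Flynn~\cite{FFF}: the change of variables should preserve the filtration, and its Pansu derivative takes over the role of the differential.

\smallskip

There are two difficulties in this result. One must show that the Pansu difference quotients converge at the rate $\eps$. One must also control the tails of the convolution kernels, which are Schwartz functions, although the convergence is only locally uniform. Here we remove the first difficulty with a differential equation (Lemma~\ref{lem:ode}) and the second with a scaling identity (formula~\eqref{eq:scaling}). No result of~\cite{FFF} and no earlier theorem on Pansu differentiability is used. We begin by recalling the setting.

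\subsection{Graded groups}

A graded group $G$ is a connected and simply connected Lie group whose Lie algebra is a finite direct sum $\mathfrak g=\bigoplus_{j\geq1}\mathfrak g_j$ with $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$. We identify $G$ with $\mathfrak g$ by the exponential map. The unit is then $0$, the inverse of $z$ is $-z$, and the lines $t\mapsto tz$ are the one-parameter subgroups; $tz$ always denotes the scalar multiple. We fix a Lebesgue measure on $\mathfrak g$, which is a left and right Haar measure on $G$.

Let $\pr_j$ be the projection onto $\mathfrak g_j$. The dilations are the linear maps $\delta_\eps=\sum_j\eps^j\pr_j$, $\eps\in\R$. For $\eps\neq0$ they are automorphisms, with Jacobian $|\eps|^Q$, where $Q=\sum_j j\dim\mathfrak g_j$. We denote by $|\cdot|$ a \emph{Euclidean} norm for which the $\mathfrak g_j$ are orthogonal. If $s$ is the largest $j$ with $\mathfrak g_j\neq\{0\}$, then
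\begin{equation}\label{eq:norm}
r|z|\leq|\delta_rz|\leq r^s|z|,\qquad r\geq1 .
\end{equation}
The same notation serves for a second graded group $H$, with Lie algebra $\mathfrak h$.

\subsection{Smooth maps between graded groups}

Let $U$ be a non-empty open subset of $G$ and let $\Phi:U\to H$ be smooth. Writing $L_x$ for the left translation by $x$, we read the differential of $\Phi$ in left-invariant frames and take its block diagonal part:
$$
\mathfrak d_x\Phi=(D_0L_{\Phi(x)})^{-1}\circ D_x\Phi\circ D_0L_x,
\qquad
P_x=\sum_j\pr_j\circ\mathfrak d_x\Phi\circ\pr_j .
$$
Both are linear maps from $\mathfrak g$ to $\mathfrak h$ which depend smoothly on $x$, and $P_x\delta_r=\delta_rP_x$. The \emph{difference quotient} of $\Phi$ is
\begin{equation}\label{eq:F}
F_\eps(x,z)=\delta_\eps^{-1}\bigl(\Phi(x)^{-1}\Phi(x\,\delta_\eps z)\bigr),
\qquad \eps\neq0,\quad x\in U,\quad x\,\delta_\eps z\in U .
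\end{equation}

\begin{definition}
The map $\Phi$ \emph{preserves the filtration} if $\mathfrak d_x\Phi(\mathfrak g_j)\subset\mathfrak h_1\oplus\dots\oplus\mathfrak h_j$ for all $x\in U$ and all $j$. It is \emph{uniformly Pansu differentiable} if $F_\eps$ converges locally uniformly on $U\times G$ as $\eps\to0^+$. The map $z\mapsto\lim F_\eps(x,z)$ is then its \emph{Pansu derivative} at $x$.
\end{definition}

\begin{theorem}\label{thm:pansu}
A smooth map $\Phi:U\to H$ preserves the filtration if and only if it is uniformly Pansu differentiable. In that case its Pansu derivative at $x$ is $P_x$, and $P_x$ is a group morphism.
\end{theorem}

This is \cite[Theorem~1.5]{FFF}, with the description of the derivative given in Section~2 of that paper. The notion of derivative is due to Pansu~\cite{Pa}. For Carnot groups the theorem is known under weaker regularity, by work of Warhurst~\cite{Wa} and Magnani~\cite{Ma}; see also Zimmerman~\cite{Zi}. For graded groups, the Pansu differentiability of filtration preserving maps was obtained before~\cite{FFF} by Choi and Ponge \cite[Theorem~7.2]{CP}, from their theory of Carnot coordinates. We reprove the theorem in Section~\ref{sec:filt}.

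\subsection{The semi-classical pseudodifferential calculus}

Let $\Ghat$ be the set of equivalence classes of irreducible unitary representations of $G$. The space $\mathcal A_0(U\times\Ghat)$ of symbols consists of the fields of operators
$$
\sigma(x,\pi)=\int_G\kappa_x(z)\,\pi(z)^*\,dz,\qquad \kappa\in\mathcal C_c^\infty(U,\mathcal S(G)).
$$
The symbol determines its \emph{convolution kernel} $\kappa$, and it is quantized by
\begin{equation}\label{eq:Op}
\Op_\eps(\sigma)f(x)=\eps^{-Q}\int_U\kappa_x\bigl(\delta_\eps^{-1}(y^{-1}x)\bigr)f(y)\,dy,
\qquad f\in L^2(U),\quad x\in U .
\end{equation}
We allow every $\eps>0$, since large values will be useful too. For $N\geq0$ we put
$$
\|\kappa\|_N=\sup_{x,z}\,(1+|z|)^N\bigl(|\kappa_x(z)|+|\nabla_z\kappa_x(z)|\bigr).
$$

\subsection{Main result}

Let now $\Phi$ be a smooth filtration preserving diffeomorphism from $U$ onto an open set $V\subset H$. Its Jacobian $J>0$ with respect to the Haar measures gives the unitary operator
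$$
\UPhi:L^2(V)\to L^2(U),\qquad \UPhi g=J^{1/2}\,g\circ\Phi .
$$
In~\cite{FFF}, a symbol $\sigma\in\mathcal A_0(V\times\Hhat)$ is pulled back by the formula
\begin{equation}\label{eq:pull}
(\widehat{\mathbb G}\Phi)^*\sigma\,(x,\pi)=\sigma\bigl(\Phi(x),\pi\circ P_x^{-1}\bigr),\qquad (x,\pi)\in U\times\Ghat .
\end{equation}
This formula presupposes that $P_x$ is invertible. By Lemma~\ref{lem:inverse}, that is the case exactly when
\begin{equation}\label{eq:dim}
\dim\mathfrak g_j=\dim\mathfrak h_j\quad\text{for all } j .
\end{equation}
Condition~\eqref{eq:dim} is therefore implicit in \cite[Theorem~1.8]{FFF}. We prove that theorem in every case where its statement has a meaning, and we also specify how the error depends on the symbol.

\begin{theorem}\label{thm:inv}
Let $G$ and $H$ be graded groups satisfying~\eqref{eq:dim}, and let $\Phi:U\to V$ be a smooth filtration preserving diffeomorphism between open subsets of $G$ and $H$. If $\sigma\in\mathcal A_0(V\times\Hhat)$ has convolution kernel $\kappa$, then $(\widehat{\mathbb G}\Phi)^*\sigma\in\mathcal A_0(U\times\Ghat)$ and, for all $\eps>0$,
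$$
\Bigl\|\,\UPhi\,\Op_\eps(\sigma)\,\UPhi^{-1}-\Op_\eps\bigl((\widehat{\mathbb G}\Phi)^*\sigma\bigr)\Bigr\|_{\mathcal L(L^2(U))}
\leq C\,\eps\,\|\kappa\|_{Q+s+2}.
$$
The constant $C$ depends only on the groups, on $\Phi$, and on a compact set $K\subset U$ such that $\kappa_y=0$ for $y\notin\Phi(K)$.
\end{theorem}

\begin{remark}
Condition~\eqref{eq:dim} does not follow from the other hypotheses. Take $\mathfrak g=\mathfrak g_2=\R$, $\mathfrak h=\mathfrak h_1=\R$ and $\Phi={\rm id}$. This diffeomorphism preserves the filtration, but $F_\eps(x,z)=\eps z$, so that $P_x=0$ and~\eqref{eq:pull} is undefined.
\end{remark}

The proof in~\cite{FFF} computes the derivatives of all orders of $\Phi$ along each layer by Dynkin's formula, and assembles the layers by induction in coordinates of the second kind. It then cuts the kernels off near the diagonal and estimates the growth of a Taylor remainder for large $z$. A second route is offered by the tangent groupoid of a filtered manifold. The smoothness of $F_\eps$ at $\eps=0$ expresses the functoriality of this groupoid, which has been constructed with Carnot coordinates~\cite{CP}, by integrating a Lie algebroid~\cite{vEY}, and with Rees algebras~\cite{HH}. In that framework, tails are handled by the coordinate invariance of Schwartz type spaces, due to Carrillo Rouse~\cite{CR} and, in the filtered case, to Ewert \cite[Section~4]{Ew}. A related result on changes of frame is in \cite[Section~7]{FFF2}. These works go well beyond groups, but Theorem~\ref{thm:inv} needs none of their constructions. In the proof below all the layers are treated together, the group law is never expanded, and $F_\eps$ is estimated only on one compact set.

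The ideas we use have precedents. Horizontal curves in Carnot groups are commonly studied through the differential equation they satisfy, as in~\cite{Pa,Ma,Zi}; we do this for the image of every one-parameter subgroup, horizontal or not. Van Erp and Yuncken~\cite{vEY} use the fact that a block triangular matrix conjugated by $\delta_\eps$ is polynomial in $\eps$, and they too rescale infinitesimally before integrating. Lemma~\ref{lem:ode} is an elementary counterpart of their method for a single map. Our scaling is the $\R_+^*$-action exploited by Debord and Skandalis~\cite{DS}, and the dyadic splitting of a Schwartz function into dilated bumps is classical. What we contribute is the way these devices are combined.

Section~\ref{sec:filt} contains the geometric part of the argument and Section~\ref{sec:inv} the operator estimate.

\section{Filtration preserving maps}\label{sec:filt}

\subsection{A differential equation for the difference quotient}

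The \emph{left velocity} of a curve $c$ in a Lie group is $c^{-1}\dot c:=(D_0L_c)^{-1}\dot c$. It is unchanged by left translations, and for $t\mapsto tz$ it equals $z$. If $c$ has left velocity $v$, the chain rule shows that $\Phi\circ c$ has left velocity $\mathfrak d_c\Phi(v)$, and that $\delta_\eps\circ c$ has left velocity $\delta_\eps v$.

We also need the standard theorem on dependence on parameters \cite[Chapter~V]{Ha}. If $X(t,h,\lambda)$ is smooth on an open set, the solution of $\dot\gamma=X(t,\gamma,\lambda)$, $\gamma(0)=0$, is unique, and $\gamma(1)$ is smooth in $\lambda$ on the open set of parameters for which the solution exists on $[0,1]$.

\begin{lemma}\label{lem:ode}
Let $\Phi:U\to H$ be smooth and filtration preserving, and set $F_0(x,z)=P_xz$. Then $(x,z,\eps)\mapsto F_\eps(x,z)$ is smooth on the open set
$$
\Omega=\{(x,z,\eps)\in U\times G\times\R:\ x\,\delta_\eps(tz)\in U\ \text{for all } t\in[0,1]\}.
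$$
For all compact sets $K\subset U$ and $B\subset G$, there is $\eps_0>0$ such that $K\times B\times[0,\eps_0]\subset\Omega$.
\end{lemma}

\begin{proof}
The linear map
$$
A_\eps(y)=\sum_{i\leq j}\eps^{j-i}\,\pr_i\circ\mathfrak d_y\Phi\circ\pr_j
$$
is smooth in $(y,\eps)\in U\times\R$, and $A_0(y)=P_y$. The blocks of $\mathfrak d_y\Phi$ with $i>j$ vanish by hypothesis, so $A_\eps(y)=\delta_\eps^{-1}\circ\mathfrak d_y\Phi\circ\delta_\eps$ for $\eps\neq0$. For $(x,z,\eps)\in\Omega$, the curve $\gamma(t)=F_\eps(x,tz)$, $0\leq t\leq1$, satisfies
\begin{equation}\label{eq:ode}
\gamma(t)^{-1}\dot\gamma(t)=A_\eps\bigl(x\,\delta_\eps(tz)\bigr)z,\qquad\gamma(0)=0 .
\end{equation}
Indeed, if $\eps\neq0$, we obtain $\gamma$ from the curve $t\mapsto x\,\delta_\eps(tz)$, of left velocity $\delta_\eps z$, by applying $\Phi$, a left translation and $\delta_\eps^{-1}$. If $\eps=0$, then $\gamma(t)=tP_xz$ and both sides equal $P_xz$.

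Now~\eqref{eq:ode} is an ordinary differential equation which is smooth in $(t,\gamma)$ and in the parameter $(x,z,\eps)$, also at $\eps=0$. Hence $F_\eps(x,z)=\gamma(1)$ is smooth on $\Omega$. The last assertion holds because $\Omega$ is open and contains $U\times G\times\{0\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pansu}}

If $\Phi$ preserves the filtration, then $F_\eps(x,z)\to P_xz$ locally uniformly by Lemma~\ref{lem:ode}. Letting $\eps\to0$ in Pansu's identity
$$
F_\eps(x,zz')=F_\eps(x,z)\,F_\eps(x\,\delta_\eps z,z'),
$$
which is immediate from~\eqref{eq:F}, we see that $P_x$ is a group morphism.

Conversely, assume that $F_\eps$ converges, and let $z\in\mathfrak g_j$. The curve $t\mapsto\Phi(x)^{-1}\Phi(x\,(tz))$ leaves $0$ with velocity $\mathfrak d_x\Phi(z)$. Taking $t=\eps^j$, we get $\pr_i\,\mathfrak d_x\Phi(z)=\lim_{\eps\to0^+}\eps^{i-j}\pr_iF_\eps(x,z)$, which is zero for $i>j$. \qed

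\subsection{The case of diffeomorphisms}

The next lemma is linear algebra; compare \cite[Section~2]{CP}. Determinants are taken in bases of unit volume adapted to the gradations.

\begin{lemma}\label{lem:inverse}
Let $\Phi:U\to V$ be a smooth filtration preserving diffeomorphism. If some $P_x$ is invertible, then~\eqref{eq:dim} holds. If~\eqref{eq:dim} holds, then $|\det P_x|=J(x)>0$ for all $x\in U$, and $\Phi^{-1}$ preserves the filtration and has Pansu derivative $P_x^{-1}$ at $\Phi(x)$.
\end{lemma}

\begin{proof}
The first claim follows from $P_x\mathfrak g_j\subset\mathfrak h_j$. Under~\eqref{eq:dim}, the invertible matrix $\mathfrak d_x\Phi$ is block upper triangular with square diagonal blocks. Thus $|\det P_x|=|\det\mathfrak d_x\Phi|$, which equals $J(x)$ because left translations preserve the Haar measures. The inverse matrix $\mathfrak d_{\Phi(x)}(\Phi^{-1})$ is block upper triangular as well, with block diagonal part $P_x^{-1}$.
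\end{proof}

\section{Invariance of the semi-classical calculus}\label{sec:inv}

We now work under the hypotheses of Theorem~\ref{thm:inv}. By~\eqref{eq:dim}, the integers $Q$ and $s$ are the same for $G$ and $H$. We fix a compact set $K\subset U$, and $C$ denotes constants depending only on the groups, $\Phi$ and $K$.

\subsection{$L^2$-boundedness and scaling}

To avoid inverses, we replace a convolution kernel $\kappa$ by $a(x,z)=\kappa_x(z^{-1})$, which has the same norms $\|\cdot\|_N$. Extending $f\in L^2(U)$ by zero and putting $y=x\,\delta_\eps z$ in~\eqref{eq:Op}, we have
$$
\sigma(x,\pi)=\int_Ga(x,z)\,\pi(z)\,dz,\qquad
\Op_\eps(\sigma)f(x)=\int_Ga(x,z)f(x\,\delta_\eps z)\,dz=:T_\eps(a)f(x).
$$
We use the notation $T_\eps(a)$ for any measurable $a$ such that $|a(x,z)|\leq m(z)$ for some $m\in L^1(G)$. The Cauchy--Schwarz inequality in $x$ and the right invariance of the measure give
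\begin{equation}\label{eq:L2}
\iint_{U\times G}|a(x,z)\,f(x\,\delta_\eps z)\,g(x)|\,dx\,dz\leq\|m\|_{L^1}\|f\|_{L^2}\|g\|_{L^2},
\quad\text{so}\quad \|T_\eps(a)\|\leq\|m\|_{L^1}.
\end{equation}
All this applies equally on $V\subset H$.

For $a\in\mathcal C_c^\infty(V,\mathcal S(H))$, with symbol $\sigma$, set
$$
a^\Phi(x,z)=J(x)\,a(\Phi(x),P_xz).
$$
As $P_x$ is a smooth family of invertible linear maps, $a^\Phi\in\mathcal C_c^\infty(U,\mathcal S(G))$. By Lemma~\ref{lem:inverse}, the substitution $w=P_xz$ gives
$$
\int_Ga^\Phi(x,z)\,\pi(z)\,dz=\int_Ha(\Phi(x),w)\,\pi(P_x^{-1}w)\,dw=(\widehat{\mathbb G}\Phi)^*\sigma\,(x,\pi).
$$
Therefore $(\widehat{\mathbb G}\Phi)^*\sigma\in\mathcal A_0(U\times\Ghat)$, and the operator to be estimated is
$$
E_\eps(a)=\UPhi\,T_\eps(a)\,\UPhi^{-1}-T_\eps(a^\Phi).
$$

For $r>0$, let $S_ra(y,w)=r^Qa(y,\delta_rw)$, and likewise on $G$. A change of variables shows that $T_\eps(a)=T_{r\eps}(S_ra)$. Also $(S_ra)^\Phi=S_r(a^\Phi)$, since $P_x$ commutes with dilations. It follows that
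\begin{equation}\label{eq:scaling}
E_\eps(a)=E_{r\eps}(S_ra),\qquad r,\eps>0 .
\end{equation}

\subsection{Compactly supported kernels}

Let $B$ be the closed unit ball of $H$.

\begin{proposition}\label{prop:compact}
If $a$ is smooth and supported in $\Phi(K)\times B$, then $\|E_\eps(a)\|\leq C\eps\|a\|_0$ for all $\eps>0$.
\end{proposition}

\begin{proof}
Let $f\in L^2(U)$ and $g=\UPhi^{-1}f$. Substituting $y'=\Phi(y)$, we find
\begin{align*}
\UPhi T_\eps(a)g\,(x)
&=\eps^{-Q}J(x)^{1/2}\int_Va\bigl(\Phi(x),\delta_\eps^{-1}(\Phi(x)^{-1}y')\bigr)\,g(y')\,dy'\\
&=\eps^{-Q}\int_UJ(x)^{1/2}J(y)^{1/2}\,a\bigl(\Phi(x),\delta_\eps^{-1}(\Phi(x)^{-1}\Phi(y))\bigr)\,f(y)\,dy .
\end{align*}
With $y=x\,\delta_\eps z$ this becomes $T_\eps(b_\eps)f(x)$, where
\begin{equation}\label{eq:b}
b_\eps(x,z)=J(x)^{1/2}J(x\,\delta_\eps z)^{1/2}\,a\bigl(\Phi(x),F_\eps(x,z)\bigr)
\end{equation}
if $x\,\delta_\eps z\in U$, and $b_\eps(x,z)=0$ otherwise. At $\eps=0$, formula~\eqref{eq:b} gives $b_0=a^\Phi$. Hence
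$$
E_\eps(a)=T_\eps(b_\eps-b_0).
$$

We first locate the support of $b_\eps$. Let $\widetilde F$ be the difference quotient of $\Phi^{-1}$. By Lemmas~\ref{lem:inverse} and~\ref{lem:ode}, it is defined and continuous on $\Phi(K)\times B\times[0,\eps_1]$ for some $\eps_1>0$. The image $\widetilde B\subset G$ of this set is compact and independent of $a$. Suppose that $0\leq\eps\leq\eps_1$ and $b_\eps(x,z)\neq0$. Then $x\in K$ and $w=F_\eps(x,z)\in B$. Moreover $z=\widetilde F_\eps(\Phi(x),w)$, by~\eqref{eq:F} if $\eps>0$ and by Lemma~\ref{lem:inverse} if $\eps=0$. So $b_\eps$ vanishes outside $K\times\widetilde B$ for $0\leq\eps\leq\eps_1$.

Choose $\eps_0\in(0,\eps_1]$ such that $K\times\widetilde B\times[0,\eps_0]\subset\Omega$. Both $F$ and the Jacobian factors in~\eqref{eq:b} are smooth near this compact set, so $|\partial_\eps b_\eps|\leq C\|a\|_0$ on it. Thus, on all of $U\times G$,
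$$
|b_\eps(x,z)-b_0(x,z)|\leq C\eps\|a\|_0\,\mathbf 1_{\widetilde B}(z),\qquad 0<\eps\leq\eps_0,
$$
and~\eqref{eq:L2} gives the result for these $\eps$.

For $\eps>\eps_0$, we bound the two terms of $E_\eps(a)$ separately. Since $\UPhi$ is unitary, $|a|\leq\|a\|_0\mathbf 1_B$ and $|a^\Phi|\leq C\|a\|_0\mathbf 1_{\widetilde B}$, we get from~\eqref{eq:L2} that $\|E_\eps(a)\|\leq C\|a\|_0\leq C\eps_0^{-1}\eps\|a\|_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}

Let $a\in\mathcal C_c^\infty(V,\mathcal S(H))$ vanish outside $\Phi(K)\times H$, and let $N=Q+s+2$. Fix a smooth function $\chi:H\to[0,1]$, supported in $B$ and equal to $1$ for $|w|\leq1/2$. Put $\chi_k(w)=\chi(\delta_{2^{-k}}w)$ and
$$
a_0=\chi_0\,a,\qquad a_k=(\chi_k-\chi_{k-1})\,a\quad(k\geq1).
$$
For $k\geq1$ we have
$$
S_{2^k}a_k(y,w)=2^{kQ}\bigl(\chi(w)-\chi(\delta_2w)\bigr)\,a(y,\delta_{2^k}w).
$$
By~\eqref{eq:norm}, on the support of this function $2^{-s-1}\leq|w|\leq1$, and so $|\delta_{2^k}w|\geq2^{k-s-1}$. Differentiating $a(y,\delta_{2^k}w)$ in $w$ costs a factor at most $2^{ks}$. Therefore $S_{2^k}a_k$ is supported in $\Phi(K)\times B$ and
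$$
\|S_{2^k}a_k\|_0\leq C\,2^{k(Q+s-N)}\|a\|_N=C\,4^{-k}\|a\|_N .
$$
Both facts are clear for $k=0$. By~\eqref{eq:scaling} and Proposition~\ref{prop:compact}, for every $n$ and every $\eps>0$,
$$
\|E_\eps(\chi_na)\|
\leq\sum_{k=0}^n\|E_\eps(a_k)\|
=\sum_{k=0}^n\|E_{2^k\eps}(S_{2^k}a_k)\|
\leq C\sum_{k=0}^n2^k\eps\,4^{-k}\|a\|_N
\leq2C\eps\|a\|_N .
$$
As $n\to\infty$, the functions $\chi_na$ and $(\chi_na)^\Phi$ tend pointwise to $a$ and $a^\Phi$, and they are dominated by $|a|$ and $|a^\Phi|$. By~\eqref{eq:L2} and dominated convergence, $E_\eps(\chi_na)\to E_\eps(a)$ in the weak operator topology. Hence $\|E_\eps(a)\|\leq2C\eps\|a\|_N$, which is the estimate of the theorem. \qed

\end{document}
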